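\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Le}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\rNd}{\R^{N\times d}}
\newcommand{\dashint}{-\!\!\!\!\!\!\int}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qopt}{q_{\mathrm{opt}}}

\begin{document}

\title[$L^q$ estimates beyond $p+2$]{Gradient $L^q$ estimates beyond the exponent $p+2$ for non-diagonal elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic systems with $p$-growth whose asymptotic operator has a potential and satisfies the splitting condition. Bul\'{\i}\v cek, Kalousek, Kaplick\'y and M\'acha proved gradient $L^q$ estimates for such systems when $q<p+2+\varepsilon$, with $\varepsilon$ depending on the operator. We replace $p+2$ by an explicit exponent $q_*(d,p)$, strictly larger than both $p+2$ and $dp/(d-2)$ for all $d\ge3$ and $p>1$. Below $q_*$, convexity of the potential suffices in place of uniform ellipticity. Singular solutions show that $q_*$ is optimal for $d\le\min\{8,\,p+2+2\sqrt{p-1}\}$, in particular for every $p$ in three dimensions, and for $p\ge7(d-2)$. For $p=2$ we find the optimal exponent in all dimensions $3\le d\le8$. We also determine, for all $d\ge3$ and $p>1$, the supremum of the H\"older exponents common to the whole class.
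\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open, $1<p<\infty$, and let $v\in W^{1,p}_{loc}(\Omega;\R^N)$ be a weak solution of
\begin{equation}\label{eqn}
-\diver\mathcal A(x,\nabla v)=-\diver G\quad\text{in }\Omega .
\end{equation}
The Carath\'eodory map $\mathcal A:\Omega\times\rNd\to\rNd$ is subject to
\begin{equation}\label{growth}
|\mathcal A(x,\eta)|\le\alpha_1(1+|\eta|^{p-1}),\qquad
\mathcal A(x,\eta)\cdot\eta\ge\alpha_0|\eta|^p-\alpha_1
\end{equation}
with positive constants $\alpha_0,\alpha_1$. We ask for which $q>p$ one has
\begin{equation}\label{CZ}
\dashint_Q|\nabla v|^q\le c\left[1+\dashint_{4Q}|G|^{\frac q{p-1}}+\Big(\dashint_{4Q}|\nabla v|^p\Big)^{\frac qp}\right]
\end{equation}
on all small cubes $Q$ with $4Q\subset\Omega$.

For the $p$-Laplace system every finite $q$ is allowed \cite{Iw,DM}, thanks to Uhlenbeck's theorem \cite{Uh}. General uniformly $p$-elliptic systems have singular solutions once $d\ge3$, see \cite{Ne,SY,MS}. For them, difference quotients and the comparison method of \cite{CP} lead slightly beyond $q=dp/(d-2)$, see \cite{KM,SS}. Between these two classes lie the systems with the splitting condition, whose solutions were shown to be H\"older continuous by Bul\'{\i}\v cek and Frehse \cite{BF}. Bul\'{\i}\v cek, Kalousek, Kaplick\'y and M\'acha \cite{BKKM} interpolated this fact with the estimate of second derivatives. They obtained \eqref{CZ} for $q<p+2/(1-\alpha)$, where the H\"older exponent $\alpha>0$ depends on the operator. To our knowledge, the best range available for the whole class has remained
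\[
q\le\max\Big\{p+2,\frac{dp}{d-2}\Big\}.
\]

We show that this range is never optimal for $d\ge3$, and we find the optimal one in many cases. The splitting condition makes the potential invariant under rotations of the independent variables. Together with homogeneity, this determines its Hessian in the directions of infinitesimal rotations and dilations. These directions turn out to be the only ones needed in a Caccioppoli inequality for the energy density, so that inequality contains no ellipticity constant. We combine it with Noether's identity, which is also the basis of \cite{BF}, and test with weights that have many poles. The John--Nirenberg lemma then yields the Lebesgue exponent without the loss caused by interpolation.

\subsection{Assumptions}
All conditions are required for almost all points of $\Omega$, and homogeneous always means positively homogeneous. Let $F$ be a Carath\'eodory function such that
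\begin{equation}\label{convex}
F(x,\cdot)\in C^1(\rNd)\text{ is convex and $p$-homogeneous.}
\end{equation}
Its derivative $F_\eta$ is to be the asymptotic operator of $\mathcal A$ and uniformly continuous in $x$. That is, for each $\varepsilon>0$ there are $\lambda,r>0$ with
\begin{align}
|\mathcal A(x,\eta)-F_\eta(x,\eta)|&\le\varepsilon|\eta|^{p-1}&&\text{if }|\eta|\ge\lambda,\label{asymp}\\
|F_\eta(x_1,\eta)-F_\eta(x_2,\eta)|&\le\varepsilon|\eta|^{p-1}&&\text{if }|x_1-x_2|\le r.\label{cont}
\end{align}
In particular $\alpha_0|\eta|^p\le pF(x,\eta)\le\alpha_1|\eta|^p$. The splitting condition asks for symmetric matrices $A(x,\eta)\in\R^{N\times N}$, $\eta\neq0$, and $b(x)\in\R^{d\times d}$ such that
\begin{equation}\label{split}
F_\eta(x,\eta)=A(x,\eta)\,\eta\,b(x),\qquad A\ge0,\qquad\alpha_0I\le b\le\alpha_1I.
\end{equation}
In \cite{BKKM} it is assumed in addition that, for $\eta\ne0$, $F$ is $C^2$ in $\eta$, $A$ is a Carath\'eodory function, and
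\begin{align}
\alpha_0|\eta|^{p-2}I&\le F_{\eta\eta}(x,\eta)\le\alpha_1|\eta|^{p-2}I,\label{ell}\\
\alpha_0|\eta|^{p-2}I&\le A(x,\eta)\le\alpha_1|\eta|^{p-2}I.\label{ellA}
\end{align}
Our estimates use \eqref{ell} only to reach and pass the endpoint, and never use \eqref{ellA}. Our counterexamples satisfy both.

\subsection{Main result}
Let $d\ge3$ and put $\bar q=p+2+2\sqrt{p-1}$. For $\gamma\in[0,1]$ define
\begin{equation}\label{psi}
\begin{gathered}
m=d-p+p\gamma,\\
\psi_d(\gamma)=(m-2)^2\big(m+(d-2)\gamma\big)-4(p-1)m(1-\gamma)^2.
\end{gathered}
\end{equation}
On the interval of those $\gamma$ for which $m\ge2$, the function $\psi_d/m$ is strictly increasing, and it is positive at $\gamma=1$. It has a zero there exactly when $d\le\bar q$, and then $m>2$ at this zero. We denote the zero by $\gamma_*=\gamma_*(d,p)$, and set $\gamma_*=0$ if $d>\bar q$. If
\begin{equation}\label{range}
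d\le\min\{8,\bar q\}\qquad\text{or}\qquad p\ge7(d-2),
\end{equation}
we define
\[
q_*=\frac d{1-\gamma_*(d,p)}.
\]
In all other cases we define
\[
q_*=p+2+2\lambda_d\sqrt{p-1},\qquad
\lambda_d=\begin{cases}1,&d\le8,\\ \sqrt{8(d-6)}/(d-4),&d\ge9.\end{cases}
\]
We check in the Appendix that always $q_*>\max\{p+2,dp/(d-2)\}$.

\begin{Thm}\label{main}
Let $d\ge3$, $1<p<q<q_*$, and assume \eqref{growth} and \eqref{convex}--\eqref{split}. There are $c,R_0>0$ with the following property. If $G\in L^{q/(p-1)}_{loc}(\Omega;\rNd)$ and $v\in W^{1,p}_{loc}(\Omega;\R^N)$ solves \eqref{eqn}, then \eqref{CZ} holds for every cube $Q$ of side less than $R_0$ with $4Q\subset\Omega$. The constants depend only on $d,p,q,\alpha_0,\alpha_1$ and the moduli in \eqref{asymp}, \eqref{cont}.

If \eqref{ell} holds as well, the same is true for all $q\in(p,q_0)$, where $q_0>q_*$ depends only on $d,p,\alpha_0,\alpha_1$.
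\end{Thm}

The limitations come from the following examples.

\begin{Thm}\label{example}
Let $p>1$, $3\le k\le d$, $N=(k^2+3k-2)/2$, and let $\gamma>\gamma_*(k,p)$ be sufficiently close to $\gamma_*(k,p)$. There is $F=F(\eta)$, smooth for $\eta\ne0$, such that $\mathcal A=F_\eta$ satisfies \eqref{growth} and \eqref{convex}--\eqref{ellA} for some $\alpha_0,\alpha_1>0$, and $\diver F_\eta(\nabla v)=0$ has a solution $v\in W^{1,p}_{loc}(\R^d;\R^N)$ of the form
\[
v(x)=|x'|^\gamma\,Y(x'/|x'|),\qquad x'=(x_1,\dots,x_k),
\]
with $|\nabla v|\ge|x'|^{\gamma-1}$. In particular $\nabla v\notin L^{k/(1-\gamma)}_{loc}$.
\end{Thm}

Let $\qopt(d,p)$ be the supremum of the exponents $q$ for which \eqref{CZ} holds for all $N$ and all operators considered in \cite{BKKM}, with constants depending on the operator.

\begin{Cor}\label{cor}
If \eqref{range} holds, or if $\bar q$ is an integer and $\bar q\le d\le8$, then $\qopt=q_*$, and the supremum is attained. In general $q_*\le\qopt<\infty$, and
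\[
\qopt\le\lceil\bar q\rceil\quad\text{if }d\ge\bar q,\qquad
\qopt\le p+15\quad\text{if }d\ge6+2p/5.
\]
\end{Cor}

For $p=2$ this gives the following values.
\[
\begin{array}{c|cccc}
d&3&4&5&6,7,8\\\hline
\max\{p+2,dp/(d-2)\}&6&4&4&4\\
\qopt&11.26\ldots&7.48\ldots&6.38\ldots&6
\end{array}
\]
For the H\"older exponent we get an answer without the restriction \eqref{range}.

\begin{Thm}\label{holder}
Let $3\le d<\bar q$, and let $F=F(\eta)$ be positive for $\eta\ne0$ and satisfy \eqref{convex} and \eqref{split}. Then every $W^{1,p}_{loc}$ solution of $\diver F_\eta(\nabla v)=0$ belongs to $C^{0,\alpha}_{loc}$ for all $\alpha\in(0,\gamma_*(d,p))$. No exponent larger than $\gamma_*(d,p)$ is valid for the whole class. For $d\ge\bar q$ no positive exponent is.
\end{Thm}

\begin{Rem}
In the range \eqref{range} we have $q_*=p+m/(1-\gamma_*)$ with $m>2$. So even the optimal H\"older exponent, inserted in the formula $p+2/(1-\alpha)$ of \cite{BKKM}, does not give Theorem~\ref{main}. Outside the cases listed in Corollary~\ref{cor} we do not determine $\qopt$. For fixed $p$ our gain over $p+2$ is of order $d^{-1/2}$, and we do not know whether $\qopt\to p+2$ as $d\to\infty$.
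\end{Rem}

Section~\ref{tools} recalls the John--Nirenberg lemma and regularizes the potential. The estimates for the regularized problem occupy Section~\ref{comparison}. They are used in Section~\ref{proofmain} to prove Theorem~\ref{main} and the positive part of Theorem~\ref{holder}. The examples are built in Section~\ref{proofex}, and the Appendix contains the computation of $q_*$.

\section{Auxiliary tools and notation}\label{tools}

The columns of $\nabla u\in\rNd$ are $\partial_1u,\dots,\partial_du$. A dot denotes the Euclidean product of vectors or matrices, and $\|M\|_*$ is the sum of the singular values of $M$. We write $\langle w\rangle_Q$ for a mean value and $B_r$ for the ball of radius $r$ about the origin. A \emph{gauge} is a convex $1$-homogeneous function which is positive away from $0$. If a convex $p$-homogeneous function is positive away from $0$, its $p$-th root is a gauge, because the sublevel sets are convex. Finally,
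\[
\mathcal K=\{S\in\R^{d\times d}:\ S=S^T\ge0,\ \tr S\le p\}.
\]

\begin{Le}[{\cite[Lemma 3]{JN}}]\label{JN}
Let $Q_0$ be a cube, $1<r<\infty$ and $w\in L^1(Q_0)$. Suppose that
\[
\sum_l|Q_l|\Big(\dashint_{Q_l}|w-\langle w\rangle_{Q_l}|\Big)^r\le M^r
\]
for all finite families of parallel subcubes with disjoint interiors. Then
$|\{|w-\langle w\rangle_{Q_0}|>t\}|\le C(d,r)(M/t)^r$ for all $t>0$.
\end{Le}

We regularize the potential by adding one variable, which preserves homogeneity.

\begin{Le}\label{approx}
Let $\tilde F\in C^1(\rNd)$ be convex, $p$-homogeneous and positive away from $0$, and let $\eta^TD\tilde F(\eta)$ be symmetric and nonnegative for all $\eta$. There are $\delta\in[0,\frac12]$ and $p$-homogeneous functions $f_n$ of $z=(t,\eta)\in\R\times\rNd$, smooth for $z\ne0$, such that for $z\neq0$:
\begin{enumerate}
\item[(i)] $f_n^{1/p}$ is a gauge, $D^2f_n>0$, and $f_n(t,\eta R)=f_n(t,\eta)$ for $R\in SO(d)$;
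\item[(ii)] $\sup_\eta|f_n(1/n,\eta)-\tilde F(\eta)|/(1+|\eta|^p)\to0$;
\item[(iii)] $\dist(\eta^TD_\eta f_n(z)/f_n(z),\mathcal K)\to0$ uniformly in $z$;
\item[(iv)] $D^2f_n\ge4\delta|Df_n|^2(pf_n)^{-1}I$.
\end{enumerate}
If $\tilde F$ satisfies \eqref{ell}, one can take $\delta>0$ depending only on $p,\alpha_0,\alpha_1$.
\end{Le}

\begin{proof}
For antisymmetric $W$ we have $D\tilde F(\eta)\cdot\eta W=0$. Hence $\tilde F$ and the gauge $h=\tilde F^{1/p}$ are $SO(d)$-invariant. For any gauge $H$ of class $C^2$ away from $0$,
\[
D^2(H^p)=pH^{p-2}\big(HD^2H+(p-1)DH\otimes DH\big).
\]
Thus $D^2(H^p)$ and $H^{p-2}D^2(H^2)$ are comparable, with constants depending on $p$. Under \eqref{ell} we can therefore fix $\kappa\in(0,\frac12)$ such that $h^2-2\kappa|\eta|^2$ is convex. Without \eqref{ell} we put $\kappa=0$. In both cases $K(z)=(t^2+h(\eta)^2-\kappa|z|^2)^{1/2}$ is a gauge.

Average $K(Lz)$ over linear maps $L$, with respect to a smooth probability density supported in $\{|L-I|<1/n\}$, and then average over $SO(d)$. This produces invariant gauges $K_n$, smooth away from $0$, which converge locally uniformly to $K$. Put
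\[
H_n=\big(K_n^2+(\kappa+1/n)|z|^2\big)^{1/2},\qquad f_n=H_n^p.
\]
Then $D^2f_n\ge c(p)(\kappa+1/n)H_n^{p-2}I$ and $|Df_n|^2/f_n=p^2H_n^{p-2}|DH_n|^2$, where $|DH_n|\le\max_{|z|=1}H_n$. This gives (i) and (iv).

The convex functions $f_n$ converge locally uniformly to the $C^1$ function $f=(t^2+h^2)^{p/2}$, so their gradients do too. By homogeneity we obtain (ii). We also obtain (iii), because for $\eta\neq0$ Euler's identity gives
\[
\frac{\eta^TD_\eta f}{f}=\frac{h^2}{t^2+h^2}\,\frac{\eta^TD\tilde F}{\tilde F}\in\mathcal K,
\]
and the left side vanishes for $\eta=0$.
\end{proof}

\section{Comparison}\label{comparison}

\subsection{A local $L^q$ criterion}
We use the argument of Caffarelli and Peral \cite{CP} in the form given by Shen. The next lemma is a special case of \cite[Theorem 4.2.3]{Sh}, applied to $\sqrt w$.

\begin{Le}\label{shen}
Let $1<s<s_1$ and $K>0$. There are $\varepsilon_0,C>0$, depending only on $d,s,s_1,K$, with the following property. Let $B_0$ be a ball, $0\le w\in L^1(4B_0)$ and $0\le g\in L^s(4B_0)$. Suppose that for each ball $B$ with $2B\subset4B_0$ there is $w_B\ge0$ such that
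\[
\Big(\dashint_Bw_B^{s_1}\Big)^{1/s_1}\le K\dashint_{2B}(w+g),\qquad
\dashint_B|w-w_B|\le\dashint_{2B}(\varepsilon_0w+g).
\]
Then
\[
\Big(\dashint_{B_0}w^s\Big)^{1/s}\le C\dashint_{4B_0}w+C\Big(\dashint_{4B_0}g^s\Big)^{1/s}.
\]
\end{Le}

\subsection{Comparison problem and its estimates}

\subsubsection{The comparison problem}
Fix a point $x_0$ at which the assumptions hold, and put $F_0=F(x_0,\cdot)$ and $P=b(x_0)^{1/2}$. By \eqref{split}, the function $\tilde F(\eta)=F_0(\eta P^{-1})$ satisfies $D\tilde F(\eta)=A(x_0,\eta P^{-1})\eta$. So Lemma~\ref{approx} applies to it. Set $F_n(\eta)=f_n(1/n,\eta P)$. Given a ball $B$ and $v\in W^{1,p}(2B;\R^N)$, let
\[
u_n\text{ minimize }\int_{2B}F_n(\nabla u)\text{ in }v+W^{1,p}_0(2B;\R^N),\qquad e_n=F_n(\nabla u_n).
\]
Since $F_0$ need not be strictly convex, we compare energy densities instead of gradients.

\begin{Le}\label{comp}
For every $\varepsilon>0$ we have, as $n\to\infty$,
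\begin{gather}
\dashint_{2B}(e_n+|\nabla u_n|^p)\le C\dashint_{2B}|\nabla v|^p+o(1),\label{comp1}\\
\begin{split}
\dashint_{2B}|F_0(\nabla v)-e_n|&\le2\varepsilon\dashint_{2B}F_0(\nabla v)\\
&\quad+C_\varepsilon\dashint_{2B}DF_0(\nabla v)\cdot\nabla(v-u_n)+o(1),
\end{split}\label{comp2}
\end{gather}
where $C=C(p,\alpha_0,\alpha_1)$ and $C_\varepsilon=C(p,\varepsilon)$.
\end{Le}

\begin{proof}
Minimality and Lemma~\ref{approx}(ii) give \eqref{comp1}. Put $s=F_n(\nabla v)^{1/p}$ and $t=e_n^{1/p}$. By homogeneity and the strict convexity of the $p$-th power,
\[
|s^p-t^p|\le\varepsilon(s^p+t^p)+C_\varepsilon\Big[s^p+t^p-2\Big(\frac{s+t}2\Big)^p\Big].
\]
As $F_n^{1/p}$ is convex, the competitor $(v+u_n)/2$ shows that $\int t^p\le\int((s+t)/2)^p$. The integral of the square bracket is therefore at most
\[
\int(s^p-t^p)=\int\big(F_0(\nabla v)-F_0(\nabla u_n)\big)+o(1)\le\int DF_0(\nabla v)\cdot\nabla(v-u_n)+o(1).
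\]
Since $\int t^p\le\int s^p$ and $s^p\to F_0(\nabla v)$ in $L^1$, we get \eqref{comp2}.
\end{proof}

\subsubsection{Second order estimates without ellipticity constants}
Fix $n$ and write $f=f_n$. The map $y\mapsto u_n(Py)$ is a local minimizer of $\int f(1/n,\nabla u)$. This property is preserved by translations and by the rescalings $u(ry)/r$. We may thus work with an arbitrary local minimizer $u$ in $B_4$. Put
\[
z=(1/n,\nabla u),\qquad e=f(z),\qquad\sigma=D_\eta f(z),\qquad S_{ij}=\sigma_i\cdot\partial_ju,
\]
where $\sigma_i$ are the columns of $\sigma$. Then $\diver\sigma=0$. By rotation invariance, $S$ is symmetric.

The Hessian of $f$ is comparable with $|z|^{p-2}I$, with constants depending on $n$. The standard difference quotient argument (\cite[Chapter 8]{Gi}, \cite[Theorem 11]{DE}) gives
\[
u\in W^{2,\min\{2,p\}}_{loc},\qquad|z|^{p-2}|\nabla^2u|^2\in L^1_{loc}.
\]
We use this only qualitatively. It implies that $e,\sigma,S\in W^{1,1}_{loc}$, that the chain and product rules apply to them, and that $\sigma\in W^{1,p'}_{loc}$ when $p\ge2$. In particular we have Noether's identity
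\begin{equation}\label{noether}
\sum_i\partial_iS_{ij}=\sum_i\sigma_i\cdot\partial_i\partial_ju=\partial_je.
\end{equation}

\begin{Le}\label{key}
For $\phi\in C_c^\infty(B_4)$ and $a\ge0$,
\begin{equation}\label{cacc}
\frac{p-1}p\int\frac{|\nabla e|^2}e\,\phi^2\le\int\Big(\tr S\,|\nabla\phi|^2+(d-2)S\nabla\phi\cdot\nabla\phi\Big)
\end{equation}
and
\begin{equation}\label{lin}
\begin{split}
-a\int e\,\Delta(\phi^2)&\le\int\Big[p\Big(\delta+\frac{a^2}{p-1}\Big)e+(1-2\delta)\tr S\Big]|\nabla\phi|^2\\
&\quad+(d-2+2\delta)\int S\nabla\phi\cdot\nabla\phi .
\end{split}
\end{equation}
\end{Le}

\begin{proof}
Let $\mathbb A=D^2f(z)$, and write $\mathbb A[\xi]=\mathbb A\xi\cdot\xi$. By \eqref{noether} and the symmetry of $S$,
\[
J_i:=\sum_k\partial_k\sigma_i\cdot\partial_ku=\partial_ie-\sigma_i\cdot\Delta u .
\]
We first show that
\begin{equation}\label{bochner}
\int\Big(\phi^2\sum_k\mathbb A[\partial_kz]+2\phi\,J\cdot\nabla\phi\Big)\le0 .
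\end{equation}
If $D_h$ is a difference quotient in the $k$-th direction, the equation gives
\[
\int\phi^2D_h\sigma\cdot D_h\nabla u=-\sum_i\int D_h\sigma_i\cdot D_hu\;\partial_i(\phi^2).
\]
The left integrand is nonnegative, so Fatou's lemma applies to it. The right side tends to $-\sum_i\int\partial_k\sigma_i\cdot\partial_ku\,\partial_i(\phi^2)$. For $p\ge2$ this follows from $\sigma\in W^{1,p'}_{loc}$. For $p<2$, move the quotient from $\sigma_i$ to the other factors, use $u\in W^{2,p}_{loc}$, and integrate by parts in the limit. Summing over $k$ proves \eqref{bochner}.

Differentiating the homogeneity and the invariance of $f$, we find for antisymmetric $W$
\begin{equation}\label{hess}
\mathbb Az=(p-1)Df(z),\qquad\mathbb A(0,\nabla u\,W)=(0,\sigma W),\qquad\sigma\cdot\nabla u\,W=0.
\end{equation}
Let $\mathbf e_k$ be the coordinate vectors and $W_k=\mathbf e_k\otimes\nabla\phi-\nabla\phi\otimes\mathbf e_k$. The $j$-th column of $W_k$ is $\partial_j\phi\,\mathbf e_k-\delta_{jk}\nabla\phi$. Hence
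\begin{gather*}
\sum_k\sigma W_k\cdot\partial_k\nabla u=J\cdot\nabla\phi,\\
\sum_k\sigma W_k\cdot\nabla u\,W_k=\tr S\,|\nabla\phi|^2+(d-2)S\nabla\phi\cdot\nabla\phi=:E.
\end{gather*}
For a compactly supported vector field $\lambda$ with $e|\lambda|^2\in L^1$, put
\[
\xi_k=\phi\,\partial_kz-\lambda_kz+(0,\nabla u\,W_k).
\]
We expand $\mathbb A[\xi_k]$ by means of \eqref{hess} and use \eqref{bochner}. The result is
\begin{equation}\label{square}
\int\sum_k\mathbb A[\xi_k]\le\int\Big(E-2(p-1)\phi\,\lambda\cdot\nabla e+p(p-1)e|\lambda|^2\Big).
\end{equation}
The left side is nonnegative, and the choice $\lambda=\phi\nabla e/(pe)$ gives \eqref{cacc}.

Now take $\lambda=a\nabla\phi/(p-1)$. Let $\xi_{kj}$ be the $j$-th column of the matrix part of $\xi_k$, and $|\xi|^2=\sum_k|\xi_k|^2$. Second derivatives cancel in
\[
\xi_{kj}-\xi_{jk}=\Big(1+\frac a{p-1}\Big)(\partial_j\phi\,\partial_ku-\partial_k\phi\,\partial_ju).
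\]
Therefore
\[
E':=\tr S\,|\nabla\phi|^2-S\nabla\phi\cdot\nabla\phi
=\sum_{j,k}\partial_j\phi\,\sigma_k\cdot(\partial_j\phi\,\partial_ku-\partial_k\phi\,\partial_ju)
\]
is at most $2|\nabla\phi||\sigma||\xi|$. Young's inequality and Lemma~\ref{approx}(iv) give
\[
\delta\big(2E'-pe|\nabla\phi|^2\big)\le\frac{4\delta|\sigma|^2|\xi|^2}{pe}\le\sum_k\mathbb A[\xi_k].
\]
Inserting this in \eqref{square} yields \eqref{lin}.
\end{proof}

\subsubsection{Weights with several poles}
Inequality \eqref{cacc} resembles the stability inequality for harmonic maps into spheres, where it is classical to test with powers of the distance to a point \cite{SU}. One pole gives only a Morrey estimate. To get a Lebesgue estimate we take an $\ell^\tau$ sum of such weights.

We call $m\in(2,d)$ \emph{$\delta$-admissible} if there are $a_1,a_2>0$ such that
\begin{align}
4ma_2&\ge(d-2+2\delta)(m-2),\label{C0}\\
(a_1+a_2)(d-m)&>pa_2+\frac p4(m-2)\Big(1-\delta+\frac{a_1^2}{p-1}\Big),\label{C1}\\
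2(a_1+a_2)(d-m)&>pma_2.\label{C2}
\end{align}
The admissible $m$ form an open set, since a small increase of $a_2$ makes \eqref{C0} strict.

Let $\tau=d/m$. For finitely many points $x_l\in B_1$ and numbers $r_l\in(0,1]$, $\omega_l>0$, put $\rho_l=(|x-x_l|^2+r_l^2)^{1/2}$ and
\[
\Phi=\Big(\sum_l(\omega_l\rho_l^{2-m})^\tau\Big)^{1/\tau},\qquad
\pi_l=\Big(\frac{\omega_l\rho_l^{2-m}}\Phi\Big)^\tau,\qquad
\Lambda=\sum_l\frac{\pi_l}{\rho_l^2}.
\]

\begin{Le}\label{weight}
Assume \eqref{C0} and \eqref{C1}. If there is more than one pole, assume \eqref{C2} as well. Then for all large $n$
\begin{equation}\label{weighted}
\int_{B_2}\Phi\big(\Lambda e+|\nabla\sqrt e|^2\big)\le C\|\omega\|_{\ell^\tau}\int_{B_3}e .
\end{equation}
Here $C$ depends only on $d,p,m,a_1,a_2,\delta$. The threshold for $n$ does not depend on $u$ or on $x_l,r_l,\omega_l$.
\end{Le}

\begin{proof}
Note that $\sum\pi_l=1$, and define
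\[
y_l=\frac{x-x_l}{\rho_l^2},\qquad y=\sum_l\pi_ly_l,\qquad\Gamma=\sum_l\pi_l(y_l-y)\otimes(y_l-y).
\]
Then $\Gamma\ge0$ and
\begin{equation}\label{simplex}
|y|^2+\tr\Gamma=\sum_l\pi_l|y_l|^2\le\Lambda .
\end{equation}
From $\nabla\log\rho_l=y_l$, $\nabla y_l=\rho_l^{-2}I-2y_l\otimes y_l$ and $\nabla\pi_l=-(m-2)\tau\pi_l(y_l-y)$ we get
\begin{equation}\label{dPhi}
\nabla\Phi=-(m-2)\Phi y,\qquad
\nabla^2\Phi=(m-2)\Phi\big(m\,y\otimes y+m'\Gamma-\Lambda I\big),
\end{equation}
where $m'=2+(m-2)\tau=d-2(d-m)/m$.

Take $\phi=\zeta\sqrt\Phi$, where $\zeta\in C_c^\infty(B_3)$ equals $1$ on $B_2$. For a symmetric matrix $X$ put
\begin{align*}
\mathcal M(X)={}&-(a_1+a_2)\Delta(\phi^2)+a_2X\cdot\nabla^2(\phi^2)-(d-2+2\delta)X\nabla\phi\cdot\nabla\phi\\
&-\Big[p\Big(\delta+\frac{a_1^2}{p-1}\Big)+(1-2\delta)\tr X\Big]|\nabla\phi|^2 .
\end{align*}
By \eqref{noether}, $\int S\cdot\nabla^2(\phi^2)=\int e\,\Delta(\phi^2)$. Thus \eqref{lin} with $a=a_1$ says that
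\begin{equation}\label{intM}
\int e\,\mathcal M(S/e)\le0.
\end{equation}

Let $X\in\mathcal K$, and evaluate $\mathcal M(X)$ in $B_2$ by \eqref{dPhi}. The term containing $X\cdot\Gamma$ is nonnegative. So is the sum of the terms containing $Xy\cdot y$, by \eqref{C0}. Using $\tr X\le p$ in the remaining terms, we find
\begin{align*}
\frac{\mathcal M(X)}{(m-2)\Phi}\ge{}&\big[(a_1+a_2)d-pa_2\big]\Lambda-\big[(a_1+a_2)m'\big]\tr\Gamma\\
&-\Big[(a_1+a_2)m+\frac p4(m-2)\Big(1-\delta+\frac{a_1^2}{p-1}\Big)\Big]|y|^2 .
\end{align*}
The first bracket exceeds the third by \eqref{C1}. It exceeds the second by \eqref{C2}, which is not needed for a single pole because then $\Gamma=0$. Hence \eqref{simplex} gives $\mathcal M(X)\ge2c\Phi\Lambda$ in $B_2$ for some $c>0$.

In $B_2$ the affine function $\mathcal M$ has Lipschitz constant at most $C\Phi\Lambda$. By Lemma~\ref{approx}(iii) we conclude that $\mathcal M(S/e)\ge c\Phi\Lambda$ there, and that $|S|\le Ce$, once $n$ is large. In $B_3\setminus B_2$ all $\rho_l\ge1$, so that $|\mathcal M(S/e)|+|\nabla\phi|^2\le C\|\omega\|_{\ell^\tau}$. Now \eqref{intM} bounds the first term in \eqref{weighted}. The bound for the second follows from \eqref{cacc}, since $|\nabla\phi|^2\le C\Phi\Lambda$ in $B_2$.
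\end{proof}

\begin{Le}\label{RH}
Let $m$ be $\delta$-admissible and $1<s_1<d/(d-m)$. For all large $n$,
\[
\Big(\dashint_Be_n^{s_1}\Big)^{1/s_1}\le C\dashint_{2B}e_n,\qquad C=C(d,p,m,\delta,s_1,\alpha_0,\alpha_1).
\]
\end{Le}

\begin{proof}
The exponent $s=d/(d-m)$ is conjugate to $\tau$. Fix a cube $Q_0\subset B_{1/2}$ centered at $0$. Let $Q_l$ be finitely many subcubes with disjoint interiors, with centers $x_l$ and sides $r_l$, and put
\[
E_l=r_l^{2-m}\int_{Q_l}|\nabla\sqrt e|^2.
\]
On $Q_l$ we have $\Phi\ge c\,\omega_lr_l^{2-m}$. So \eqref{weighted} gives $\sum\omega_lE_l\le C\|\omega\|_{\ell^\tau}\int_{B_3}e$ for all positive $\omega_l$. By duality, $\|(E_l)\|_{\ell^s}\le C\int_{B_3}e$. Since $(d-m)s=d$, Poincar\'e's inequality yields
\[
\sum_l|Q_l|\Big(\dashint_{Q_l}|\sqrt e-\langle\sqrt e\rangle_{Q_l}|\Big)^{2s}
\le C\sum_lr_l^d\big(r_l^{m-d}E_l\big)^s\le C\Big(\int_{B_3}e\Big)^s .
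\]
Lemma~\ref{JN} now implies $\|e\|_{L^{s_1}(Q_0)}\le C\int_{B_3}e$. The claim follows by scaling, the change of variables $x=Py$, and a covering of $B$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

We use Lemma~\ref{numbers} of the Appendix, where $m_*$ is defined by $q_*=pd/(d-m_*)$. If $q<q_*$, take $\delta=0$ and $m\in(2,m_*)$ with $q<pd/(d-m)$. If \eqref{ell} holds, Lemma~\ref{approx} allows every sufficiently small $\delta>0$, uniformly in $x_0$. We then fix such a $\delta$ and a $\delta$-admissible $m>m_*$, and set $q_0=pd/(d-m)$. In either case Lemma~\ref{RH} is available for some $s_1>s:=q/p$.

Let $w=F(x,\nabla v)$, and let $\varepsilon,\varepsilon'>0$. Consider a ball $B$ with $2B\Subset\Omega$, and form the comparison problem with a point $x_0\in B$. If the radius of $B$ is small in terms of $\varepsilon'$, then \eqref{growth}, \eqref{asymp} and \eqref{cont} give in $2B$
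\[
|w-F_0(\nabla v)|\le\varepsilon'|\nabla v|^p,\qquad
|DF_0(\nabla v)-\mathcal A(x,\nabla v)|\le2\varepsilon'|\nabla v|^{p-1}+C_{\varepsilon'} .
\]
We test \eqref{eqn} with $v-u_n$ and use Young's inequality and \eqref{comp1}. For large $n$,
\begin{align*}
\dashint_{2B}DF_0(\nabla v)\cdot\nabla(v-u_n)
&=\dashint_{2B}\big(DF_0(\nabla v)-\mathcal A(x,\nabla v)+G\big)\cdot\nabla(v-u_n)\\
&\le C\varepsilon'\dashint_{2B}w+C_{\varepsilon'}\dashint_{2B}(1+|G|^{p'}).
\end{align*}
Put $w_B=e_n$, with $n$ large depending on $B$, $x_0$ and $v$. Lemmas~\ref{comp} and~\ref{RH} give
\begin{gather*}
\Big(\dashint_Bw_B^{s_1}\Big)^{1/s_1}\le K\dashint_{2B}(w+1),\\
\dashint_B|w-w_B|\le(C\varepsilon+C_\varepsilon\varepsilon')\dashint_{2B}w+C_{\varepsilon,\varepsilon'}\dashint_{2B}(1+|G|^{p'}),
\end{gather*}
with $K$ independent of $\varepsilon$ and $\varepsilon'$. Choose first $\varepsilon$ and then $\varepsilon'$ so that $C\varepsilon+C_\varepsilon\varepsilon'\le\varepsilon_0$. This fixes $R_0$. Cover $Q$ by $C(d)$ balls $B_0$ of comparable size with $4B_0\subset3Q$, and apply Lemma~\ref{shen} to each with $g=C(1+|G|^{p'})$. As $w$ is comparable with $|\nabla v|^p$, we obtain \eqref{CZ}. \qed

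\begin{Rem}
If $d=2$, then \eqref{cacc} and Sobolev's inequality give the conclusion of Lemma~\ref{RH} for every finite $s_1$. So in the plane \eqref{CZ} holds for all $q\in(p,\infty)$ under \eqref{growth} and \eqref{convex}--\eqref{split}.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{holder}]
After a linear change of variables, $b=I$. The last integral in \eqref{comp2} vanishes, so $e_n\to F(\nabla v)$ in $L^1(2B)$. Let $\alpha\in(0,\gamma_*)$ be so close to $\gamma_*$ that $m=d-p+p\alpha>2$. By Lemma~\ref{numbers}, conditions \eqref{C0} and \eqref{C1} can be met with $\delta=0$. We rescale $2B$ to $B_4$, apply Lemma~\ref{weight} with a single pole, for which $\Phi\Lambda=\omega_1\rho_1^{-m}$, and let $n\to\infty$. This gives
\[
\int_{B_r(x_1)}|\nabla v|^p\le Cr^{d-p+p\alpha}\int_{B_3}|\nabla v|^p,\qquad x_1\in B_1,\ r\le1.
\]
Morrey's lemma shows that $v\in C^{0,\alpha}_{loc}$. The negative statements follow from Theorem~\ref{example} with $k=d$.
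\end{proof}

\section{The proof of Theorem \ref{example}}\label{proofex}

As in the work of \v Sver\'ak and Yan \cite{SY} and of Mooney and Savin \cite{MS}, we prescribe the solution and its stress first, and construct the integrand afterwards. Our solution couples the radial map with the quadratic map that goes back to \cite{Ne} and is used in \cite{SY}. The additional difficulty is that the integrand must be rotation invariant. This leads to a separation inequality in the norm $\|\cdot\|_*$, which we need all the way down to $\gamma_*$.

\subsection{Choice of the parameters}
Put
\[
m=k-p+p\gamma,\qquad\mu=m-\gamma=k-1-(p-1)(1-\gamma).
\]
Eliminating $p$ from \eqref{psi} gives
\begin{equation}\label{psi2}
\psi_k(\gamma)=m^2\big(m+(k-2)\gamma\big)-4\mu(m\gamma+k-2).
\end{equation}
If $\gamma m\ge4$ and $\gamma<1$, then $\psi_k(\gamma)\ge m^2(m-4)>0$. Hence $\gamma m<4$ at $\gamma=\gamma_*(k,p)$. For $\gamma$ slightly larger we therefore have
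\[
0<\gamma<1<\mu<k-1,\qquad2<m<k,\qquad\gamma m<4,\qquad\psi_k(\gamma)>0.
\]
Define
\begin{gather*}
T_1=1+\frac{(k-1)\gamma}\mu,\qquad T_2=2+\frac{k\gamma}\mu,\\
U_1=\gamma+\frac{k-1}\mu,\qquad U_2=\gamma+\frac{2k}\mu,\qquad U=2\gamma+\frac{2(k-2)}m.
\end{gather*}
These numbers satisfy
\begin{equation}\label{facts}
\begin{gathered}
mT_1>2U,\qquad T_1<U_1<U<U_2,\qquad T_2<U_2,\\
k-2+T_1>2T_2-4U_2/m.
\end{gathered}
\end{equation}
Indeed, \eqref{psi2} reads $\psi_k(\gamma)=\mu m(mT_1-2U)$. Next,
\begin{gather*}
U_1-T_1=(1-\gamma)\Big(\frac{k-1}\mu-1\Big),\qquad U_2-T_2=(2-\gamma)\Big(\frac k\mu-1\Big),\\
\mu m(U-U_1)=\gamma(\mu m-2)+(k-3)(\mu-\gamma),\qquad U_2-U>\frac4m-\gamma.
\end{gather*}
Finally,
\begin{align*}
\mu m(k-2+T_1-2T_2+4U_2/m)&=(k-5)\mu^2-(k-1)\gamma^2-2\gamma m+8k\\
&\ge(k-5)\mu^2+5k,
\end{align*}
which is positive also for $k=3,4$, because $\mu<k-1$.

Choose $t\in(0,1)$ with $U=(1-t)U_1+tU_2$. Since $mU/2=m\gamma+k-2$, one checks that $T_1=mU_1-mU/2$ and $k-2+2T_2=mU_2-mU/2$. Thus
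\begin{equation}\label{ident}
(1-t)T_1+t(k-2+2T_2)=mU/2.
\end{equation}

\subsection{The solution and its stress}
For $\theta\in\mathbb S^{k-1}$ let $Y=(Y_1,Y_2)$, where
\[
Y_1(\theta)=\theta,\qquad Y_2(\theta)=\frac1{\sqrt2}\Big(\theta\otimes\theta-\frac Ik\Big).
\]
As $Y_2$ is symmetric and trace free, $Y$ takes values in a Euclidean space of dimension $N$. Let $\nabla_{\mathbb S}$ be the tangential gradient, and define the $N\times k$ matrices
\begin{gather*}
X=\gamma Y\otimes\theta+\nabla_{\mathbb S}Y,\\
\Sigma=\Big((1-t)\Big[\frac{k-1}\mu Y_1\otimes\theta+\nabla_{\mathbb S}Y_1\Big],\ t\Big[\frac{2k}\mu Y_2\otimes\theta+\nabla_{\mathbb S}Y_2\Big]\Big).
\end{gather*}
In polar coordinates on $\R^k$ we have $\nabla(r^\gamma Y)=r^{\gamma-1}X$ and $|X|\ge1$. Since $p(1-\gamma)=k-m<k$, the map $r^\gamma Y$ is in $W^{1,p}_{loc}$. The components of $Y_1$ and $Y_2$ are spherical harmonics with eigenvalues $k-1$ and $2k$. By the definition of $\mu$,
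\begin{equation}\label{divfree}
\diver\big(r^{(p-1)(\gamma-1)}\Sigma\big)=0
\end{equation}
away from the origin. The integral of the modulus of this field over $\partial B_r$ is $O(r^\mu)$, so \eqref{divfree} holds in the sense of distributions in $\R^k$.

\begin{Le}\label{sep}
Let $M(\theta,\theta')=\Sigma(\theta)^TX(\theta')$ and $\nu=T_1+k-2$. Then $M(\theta,\theta)$ is symmetric and positive definite with trace $\nu$, and for some $c_0>0$
\[
\|M(\theta,\theta')\|_*\le\nu-c_0|\theta-\theta'|^2 .
\]
\end{Le}

\begin{proof}
Write $\theta'=c\theta+s\xi$, where $\xi\perp\theta$ is a unit vector and $c^2+s^2=1$. Put $\xi'=-s\theta+c\xi$ and $g=1-t+tc$. The entries of $M$ are found by differentiating
\[
Y_1(\theta)\cdot Y_1(\theta')=c,\qquad Y_2(\theta)\cdot Y_2(\theta')=(c^2-1/k)/2.
\]
Use the frames $(\theta,\xi)$ and $(\theta',\xi')$, completed by the same $k-2$ orthonormal vectors. Then $M$ is the direct sum of $gI_{k-2}$ and
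\[
M_0=\begin{pmatrix}
\frac\gamma\mu\big((k-1)cg-ts^2\big)&-\frac s\mu\big((k-1)g+(k+1)tc\big)\\[1ex]
\gamma sg&cg-ts^2
\end{pmatrix}.
\]
Taking $c=1$ proves the first assertion. In general
\[
\det M_0=\frac\gamma\mu\big((k-1)g^2+cg\,ts^2+t^2s^4\big)\ge0 .
\]
Hence $\|M_0\|_*^2=|M_0|^2+2\det M_0=Z_1^2+Z_2^2$, where $Z_1$ is the trace of $M_0$ and $Z_2$ is the difference of its off-diagonal entries:
\[
Z_1=(1-t)T_1c+t(T_1-T_2s^2),\qquad Z_2=s\big((1-t)U_1+tU_2c\big).
\]
With $Z=(Z_1,Z_2)$ we thus have $\|M\|_*=|Z|+(k-2)|g|$.

Suppose first that $y=1-c\in[0,1]$, so that $g>0$. Put
\[
H=\nu-(k-2)g=T_1+(k-2)ty,\qquad\chi=1-\frac{tU_2y}U\ge\frac{(1-t)U_1}U>0.
\]
Then $Z_2^2=y(2-y)U^2\chi^2$. From \eqref{ident} and \eqref{facts} we get
\begin{align*}
H-Z_1&=y(mU/2-tT_2y)\ge y\chi\,mU/2,\\
H+Z_1&=(2-y)T_1+ty\big(k-2+T_1-(2-y)T_2\big)\\
&\ge(2-y)(T_1-2tyU_2/m)\ge(2-y)\chi T_1 .
\end{align*}
Multiplying these inequalities gives
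\[
H^2-|Z|^2\ge y(2-y)\chi^2U(mT_1/2-U).
\]
As $mT_1>2U$ and $2y=|\theta-\theta'|^2$, the estimate follows for $c\ge0$.

For $c\in(0,1]$ we have $|g(-c)|<g(c)$, and
\[
|Z(c)|^2-|Z(-c)|^2=4t(1-t)c\big(T_1^2+(U_1U_2-T_1T_2)s^2\big)\ge0.
\]
So $\|M\|_*<\nu$ on the compact interval $-1\le c\le0$, which completes the proof.
\end{proof}

\subsection{Construction of the integrand}
Consider the compact manifold
\[
\mathcal P=\mathbb S^{k-1}\times\{R\in\R^{k\times d}:RR^T=I\}.
\]
For $\zeta=(\theta,R)\in\mathcal P$ put $\hat X(\zeta)=X(\theta)R$ and $\hat\Sigma(\zeta)=\Sigma(\theta)R/\nu$. Then $\hat\Sigma(\zeta)\cdot\hat X(\zeta)=1$. We claim that for some $c_1>0$
\begin{equation}\label{sep2}
\hat\Sigma(\zeta)\cdot\hat X(\zeta')\le1-c_1|\zeta-\zeta'|^2 .
\end{equation}
Write $M=M(\theta,\theta')$, $S=M(\theta,\theta)$ and $O=R'R^T$. We must bound $D=\nu-\tr(MO)$ from below. As $O$ is a contraction, Lemma~\ref{sep} gives $D\ge c_0|\theta-\theta'|^2$. Moreover $\tr M\le\nu$ and $2\tr(S(I-O))=\tr((R-R')^TS(R-R'))$, so
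\begin{align*}
D&=\tr\big(S(I-O)\big)+(\nu-\tr M)+\tr\big((M-S)(I-O)\big)\\
&\ge c_2|R-R'|^2-C|\theta-\theta'||R-R'|
\end{align*}
with $c_2>0$. The two bounds together imply \eqref{sep2}.

\smallskip
\emph{Convex extension.} This step is of a familiar type, compare \cite{Gh,MS}. For small $\varepsilon>0$ let
\[
\Psi_0(\eta)=\max_{\zeta\in\mathcal P}\big[\hat\Sigma(\zeta)\cdot\eta-1+\varepsilon|\eta-\hat X(\zeta)|^2\big].
\]
Then $\Psi_0-\varepsilon|\eta|^2$ is convex. For $\eta=\hat X(\zeta')$ the bracket vanishes at $\zeta=\zeta'$ and is at most $-c_1|\zeta-\zeta'|^2/2$ elsewhere. The maximum point is therefore unique and nondegenerate. By the implicit function theorem $\Psi_0$ is smooth in a neighborhood $\mathcal U$ of $\hat X(\mathcal P)$, and
\begin{equation}\label{jet}
\Psi_0(\hat X)=0,\qquad D\Psi_0(\hat X)=\hat\Sigma .
\end{equation}
Let $\varphi\in C_c^\infty(\mathcal U)$ equal $1$ near $\hat X(\mathcal P)$, and let $\Psi_1$ be a mollification of $\Psi_0$. If the mollification radius is small, $\varphi\Psi_0+(1-\varphi)\Psi_1$ is smooth and has Hessian at least $\varepsilon I$. Let $\Psi$ be its average over right multiplications by $O(d)$. The set of pairs $(\hat X,\hat\Sigma)$ is invariant under this action, so $\Psi$ still satisfies \eqref{jet}. Since $\Psi$ is even and strictly convex, $\Psi(0)<0$.

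Let $h$ be the norm with unit ball $\{\Psi\le0\}$, and let $F=h^p/p$. It is $O(d)$-invariant and smooth away from $0$. On $\{h=1\}$ we have $Dh=D\Psi/(D\Psi\cdot\eta)$, and $D^2h=D^2\Psi/(D\Psi\cdot\eta)$ on tangent vectors. Also $D^2h(\eta)\eta=0$. Hence $D^2F=D^2h+(p-1)Dh\otimes Dh$ is positive definite there, and \eqref{ell} follows by homogeneity. By \eqref{jet}, $DF(\hat X)=\hat\Sigma$. Taking $R=(I\ 0)$ and using \eqref{divfree}, we see that $v=|x'|^\gamma Y(x'/|x'|)$ solves $\diver F_\eta(\nabla v)=0$ in $\R^d$.

\smallskip
\emph{The splitting condition.} The $O(d)$-invariant polynomials on $\rNd$ are generated by the entries of $\eta\eta^T$. By Schwarz's theorem \cite{Sc}, every smooth invariant function is a smooth function of these entries. We apply this to $F$ cut off near $0$. On $\{|\eta|=1\}$ we obtain $DF(\eta)=A_0(\eta)\eta$, with $A_0$ symmetric and continuous.

For a unit vector $\xi\in\R^d$, let $\eta'=\eta(I-2\xi\otimes\xi)$. Invariance and \eqref{ell} give, with $c_3>0$,
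\[
4A_0\eta\xi\cdot\eta\xi=\big(DF(\eta)-DF(\eta')\big)\cdot(\eta-\eta')\ge c_3|\eta-\eta'|^2=4c_3|\eta\xi|^2.
\]
Thus $A_0(\eta)w\cdot w\ge c_3|w|^2$ for $w$ in the range of $\eta$. If $\eta\xi=0$ for some unit vector $\xi$, then every $w\in\R^N$ lies in the range of $\eta+\varepsilon w\otimes\xi$. Normalizing and letting $\varepsilon\to0$, we get $A_0(\eta)\ge c_3I$ in this case. Now consider the continuous function
\[
\Pi(\eta)=\det(\eta^T\eta)I-\eta\operatorname{adj}(\eta^T\eta)\eta^T .
\]
It equals $\det(\eta^T\eta)$ times the projection onto the orthogonal complement of the range of $\eta$. So $\Pi\ge0$, $\Pi\eta=0$, and $A_0w\cdot w\ge c_3|w|^2$ whenever $\Pi w\cdot w=0$. By compactness, $A=A_0+L\Pi$ is positive definite on $\{|\eta|=1\}$ for a large constant $L$. Its $(p-2)$-homogeneous extension satisfies \eqref{split} with $b=I$, and \eqref{ellA}. Theorem~\ref{example} is proved. \qed

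\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem~\ref{main}, estimate \eqref{CZ} holds for $q\le q_*$. By Theorem~\ref{example}, $\qopt\le k/(1-\gamma_*(k,p))$ for $3\le k\le d$. The choices $k=d$ and $k=\lceil\bar q\rceil$ give all claims but the last.

For the last one let $q=p+15$, $k=\lceil2q/5\rceil\le d$ and $\gamma=1-k/q$. Then $m=k-p+p\gamma=15(1-\gamma)$ lies in $[6,7]$. On this interval the convex function $m+4m^2/(m-2)^2$ is at most $15$, as one checks at the endpoints. This means that $(m-2)^2\gamma\ge4m(1-\gamma)$. Since $m+(k-2)\gamma>k\gamma$ and $(p-1)(1-\gamma)<k$, we get $\psi_k(\gamma)>0$. Hence $\gamma_*(k,p)<\gamma$ and $\qopt\le q$.
\end{proof}

\section{Appendix}

It remains to verify \eqref{C0}--\eqref{C2} up to the exponent $q_*$.

\begin{Le}\label{numbers}
We have $q_*>\max\{p+2,dp/(d-2)\}$, so that $m_*=d(1-p/q_*)\in(2,d)$. Every $m\in(2,m_*)$ is $0$-admissible, and $m_*$ is $\delta$-admissible for all small $\delta>0$. Moreover, whenever $d\le\bar q$, conditions \eqref{C0} and \eqref{C1} with $\delta=0$ can be met for all $m\in(2,d-p+p\gamma_*)$.
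\end{Le}

\begin{proof}
Decreasing $m$ with $a_1,a_2$ fixed preserves \eqref{C0}, and it turns non-strict versions of \eqref{C1} and \eqref{C2} into strict ones. So it suffices to examine the endpoints.

\emph{The exponent $d/(1-\gamma_*)$.} Let $d\le\bar q$, $\gamma=\gamma_*$ and $m=d-p+p\gamma>2$. Then
\[
\frac d{1-\gamma}=\frac{pd}{d-m}=p+\frac m{1-\gamma}>\max\Big\{p+2,\frac{dp}{d-2}\Big\}.
\]
Take
\[
a_1=\frac{2(p-1)(1-\gamma)}{m-2},\qquad a_2=\frac{(d-2)(m-2)}{4m}.
\]
For $\delta=0$ there is equality in \eqref{C0}. The equation $\psi_d(\gamma)=0$ can be written as $2a_1(1-\gamma)=4a_2\gamma+m-2$, which is equality in \eqref{C1}. This proves the last claim of the lemma. The same identity turns \eqref{C2} into
\begin{equation}\label{last}
(d-2)(m-2-2\gamma)<4m.
\end{equation}

We check \eqref{last} under \eqref{range}. From $\psi_d(\gamma)=0$ and $p(1-\gamma)=d-m<d-2$ we obtain
\[
(m-2)^2<4(d-m),\qquad(m-2)^2\gamma<4m(1-\gamma).
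\]
If $d\le8$, the first inequality gives $m^2<28$. Hence $m<6$ and $(d-2)(m-2)\le6(m-2)<4m$. If $p\ge7(d-2)$, then $\gamma>6/7$ and the second inequality gives $(m-2)^2/m<2/3$. Hence $m-2<12/7<2\gamma$. So \eqref{last} holds in both cases.

For small $\delta>0$, increase $a_2$ by $\delta(m-2)/(2m)$. Then \eqref{C0} holds and \eqref{C2} persists. The left side of \eqref{C1} increases, while its right side changes by $p\delta(m-2)(\frac1{2m}-\frac14)<0$. Thus $m$ is $\delta$-admissible.

\emph{The exponent $p+2+2\lambda_d\sqrt{p-1}$.} Suppose that \eqref{range} fails, and put $\kappa=p/(d-2)$. Then $dp/(d-2)=p+2\kappa$, which is less than $q_*$ if $\kappa\le1$. If $\kappa>1$, then $d<\bar q$, and therefore $d\ge9$ and $\kappa<7$. In this case
\[
\lambda_d^2(p-1)\ge\frac{8(d-6)(d-3)}{(d-4)^2}\,\kappa\ge\frac{144}{25}\kappa>(\kappa-1)^2,
\]
and again $q_*>p+2\kappa$. Now let $m=m_*$ and
\[
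a_2=\max\{1,(d-4)/4\},\qquad a_1=\sqrt{(p-1)(2a_2-1)}.
\]
Then $pm/(d-m)=q_*-p=2(a_1+a_2)/a_2$. This gives equality in \eqref{C2}, and also in \eqref{C1} for $\delta=0$. Since $q_*\le\bar q<4p$, we have $m<3d/4$, and so
\[
\frac{(d-2)(m-2)}m<(d-2)\Big(1-\frac8{3d}\Big)\le\max\{4,d-4\}=4a_2.
\]
For small $\delta>0$, condition \eqref{C0} therefore still holds and \eqref{C1} is strict. A slight increase of $a_1$ then makes \eqref{C2} strict as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
M.~Bul\'{\i}\v cek and J.~Frehse, \emph{$C^\alpha$-regularity for a class of non-diagonal elliptic systems with $p$-growth}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 441--462.

\bibitem{BKKM}
M.~Bul\'{\i}\v cek, M.~Kalousek, P.~Kaplick\'y, and V.~M\'acha, \emph{Gradient $L^q$ theory for a class of non-diagonal nonlinear elliptic systems}, Nonlinear Anal. \textbf{171} (2018), 156--169; arXiv:1708.06659.

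\bibitem{CP}
L.~A. Caffarelli and I.~Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{DM}
E.~DiBenedetto and J.~Manfredi, \emph{On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems}, Amer. J. Math. \textbf{115} (1993), 1107--1134.

\bibitem{DE}
L.~Diening and F.~Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. \textbf{20} (2008), 523--556.

\bibitem{Gh}
M.~Ghomi, \emph{Strictly convex submanifolds and hypersurfaces of positive curvature}, J. Differential Geom. \textbf{57} (2001), 239--271.

\bibitem{Gi}
E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, River Edge, NJ, 2003.

\bibitem{Iw}
T.~Iwaniec, \emph{Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators}, Studia Math. \textbf{75} (1983), 293--312.

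\bibitem{JN}
F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{KM}
J.~Kristensen and G.~Mingione, \emph{The singular set of minima of integral functionals}, Arch. Ration. Mech. Anal. \textbf{180} (2006), 331--398.

\bibitem{MS}
C.~Mooney and O.~Savin, \emph{Some singular minimizers in low dimensions in the calculus of variations}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 1--22.

\bibitem{Ne}
J.~Ne\v cas, \emph{Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity}, Theory of nonlinear operators (Berlin, 1975), Akademie-Verlag, Berlin, 1977, 197--206.

\bibitem{SS}
C.~Scheven and T.~Schmidt, \emph{Asymptotically regular problems I: Higher integrability}, J. Differential Equations \textbf{248} (2010), 745--791.

\bibitem{SU}
R.~Schoen and K.~Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.

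\bibitem{Sc}
G.~W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Sh}
Z.~Shen, \emph{Periodic homogenization of elliptic systems}, Operator Theory: Advances and Applications, vol.~269, Birkh\"auser, Cham, 2018.

\bibitem{SY}
V.~\v Sver\'ak and X.~Yan, \emph{Non-Lipschitz minimizers of smooth uniformly convex functionals}, Proc. Natl. Acad. Sci. USA \textbf{99} (2002), 15269--15276.

\bibitem{Uh}
K.~Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. \textbf{138} (1977), 219--240.

\end{thebibliography}

\end{document}
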